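# A sharp dimension theorem for metric graphs, and Brill–Noether ranks that do not lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coppens constructed metric graphs with $w^1_4=1$ that do not lift to curves with $\dim W^1_4=1$. In every genus $g\ge5$ we construct graphs of Clifford index 2 that satisfy Mumford's equality $w^r_d=d-2r-1$ whenever $2r+2\le d\le g-2+r$, although all their lifts are Brill–Noether general. We then prove a dimension theorem for arbitrary metric graphs: if $w^r_d=d-2r-j\ge0$ and the genus is large in terms of $d$, then the gonality is at most $2j+2$. This bound is sharp for every $j$, and it is attained by graphs all of whose lifts are Brill–Noether general.

## 1. Introduction

Let $\Gamma$ be a compact connected metric graph of genus $g$. Its *gonality* $\operatorname{gon}\Gamma$ is the least degree of a divisor of positive rank. The *Brill–Noether rank* $w^r_d(\Gamma)$ is the largest $w$ such that every effective divisor of degree $r+w$ is contained in an effective divisor of degree $d$ and rank at least $r$. It is $-1$ if there is no divisor of degree $d$ and rank at least $r$. Throughout, $r\geq1$.

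A *lift* of $\Gamma$ is a smooth projective curve $X$ of genus $g$ with skeleton $\Gamma$, over a complete algebraically closed non-archimedean field. Any characteristic is allowed; in mixed characteristic we normalise $\operatorname{val}(p)=1$. Lifts exist over suitable fields [ABBR, Theorem 3.24]. We call $X$ *Brill–Noether general* if, whenever $g-d+r\ge0$, the locus $W^r_d(X)$ has dimension $\rho=g-(r+1)(g-d+r)$ for $\rho\ge0$ and is empty for $\rho<0$.

### Previous results

Lim, Payne and Potashnik [LPP] introduced $w^r_d$ as the tropical substitute for $\dim W^r_d$. For curves, the theorems of Martens, Mumford and Keem say that a large $W^r_d$ forces small gonality [ACGH, IV.5]. For graphs the following is known.

* Coppens [C1] found, for each $g\geq6$, a graph of Clifford index 2 with $w^1_4=1$, no tropical modification of which has a finite harmonic morphism of degree 2 to a graph of genus 1. Hence it has no lift with $\dim W^1_4=1$.
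* Jensen and Len [L, Proposition A.3] proved $w^r_d\le d-2r$ for $2r\le d<g$. Capobianco and Zheng [CZ] proved that for $2r\le d\le g-3+r$ equality characterises hyperelliptic graphs. Coppens [C2] had treated chains of cycles.
* There are chains of cycles with $w^1_{g-1}=g-3$ and arbitrarily large gonality [C3]. So, without a hypothesis on the genus, a large Brill–Noether rank does not force small gonality.

Related phenomena are open families of Brill–Noether special graphs [J] and unbounded gaps between divisorial and stable gonality [GSW]. To my knowledge, no bound on the gonality in terms of the defect $j=d-2r-w^r_d$ was known for any $j\geq1$.

### New results

The first theorem strengthens the main result of [C1].

**Theorem 1.** For every $g\ge5$ there is a trivalent metric graph $\Gamma$ of genus $g$ with the following properties.

(a) For $d\le g-2+r$, we have $w^r_d(\Gamma)=d-2r-1$ if $d\ge 2r+2$, and $w^r_d(\Gamma)=-1$ otherwise. In particular $w^1_4=1$, the gonality is 4 and the Clifford index is 2.

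(b) No tropical modification of $\Gamma$ has a finite harmonic morphism of degree 2 to a graph of genus 1.

(c) Every lift of $\Gamma$ is Brill–Noether general.

Thus for $g\ge7$ no lift has even one $g^1_4$. For such $g$ and $d=\lfloor (g+1)/2\rfloor$, every lift has $W^1_d=\emptyset$, although $w^1_d=d-3$.

The main theorem says what survives of the classical dimension theorems.

**Theorem 2.** For every $d$ there is $g_0(d)$ such that every metric graph of genus at least $g_0(d)$ with $w^r_d(\Gamma)=d-2r-j\ge0$ satisfies
$$\operatorname{gon}\Gamma\le 2j+2 .$$

For $j=1$, Mumford's list of curves fails for graphs, but its consequence "gonality at most 4" holds in large genus. The last theorem shows that the bound is optimal, and extends Coppens' phenomenon to every gonality.

**Theorem 3.** For all $\gamma\ge2$ and $g\ge2\gamma-1$ there is a trivalent graph of genus $g$ and gonality $\gamma$, all of whose lifts are Brill–Noether general, such that $w^1_d\ge d-1-\lceil\gamma/2\rceil$ for all $d\ge3\gamma-2$.

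**Corollary.** Let $\gamma\ge2$ and $d\ge3\gamma-2$. For $g$ large in terms of $d$,
$$\max\{w^1_d(\Gamma): g(\Gamma)=g,\ \operatorname{gon}\Gamma=\gamma\}=d-1-\lceil\gamma/2\rceil .$$
The maximum is attained by a graph none of whose lifts has a $g^1_d$.

The constant $g_0(d)$ is effective but very large; for $j=0$ the range in [CZ] is much better. Theorem 2 is proved in §§3–5, and Theorems 1 and 3 in §6.

## 2. Conventions

A rational function $f$ is continuous and piecewise linear with integer slopes. Its order at a point is the sum of its outgoing slopes, and $\deg f$ is the degree of its divisor of poles. The points of an effective divisor are its *chips*.

We write $D\succeq A$ if $D-A$ is equivalent to an effective divisor. We say that $D$ *reaches* $v$ if $D\succeq v$. So $D$ has positive rank exactly when it reaches every point.

A *branch point* has valence at least 3. A *cycle point* is a point of valence 2 on an embedded circle. We use four elementary facts.

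**(F1)** For $c\in\mathbb R$ we have $\operatorname{ord}_z\max(f,c)\ge\min(\operatorname{ord}_zf,0)$. So if $D$ and $D+\operatorname{div}f$ are effective, so is $D+\operatorname{div}\max(f,c)$.

**(F2)** The slopes of $f$, directed downhill, form an acyclic integral flow. It decomposes into $\deg f$ *flow paths*, running from the poles to the zeros, along which $f$ strictly decreases. A segment of slope $\pm a$ lies on exactly $a$ of them. Hence all slopes are at most $\deg f$ in absolute value, and all but finitely many level sets have at most $\deg f$ points.

**(F3)** A function of degree 1 is constant on every circle, by (F2). So its pole is not a cycle point.

**(S)** Consider a row of at least $M^c$ intervals, and call a union of consecutive ones a *block*. Give each block a value in $\{1,\dots,c\}$, monotonically with respect to inclusion. Then some block splits into $M$ sub-blocks that all have the same value as the block.

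To prove (S), split a block of $M^c$ intervals into $M$ parts with equally many intervals. If one part has a different value, pass to it and repeat. This can happen at most $c-1$ times.

## 3. Graphs of bounded gonality and large genus

In §§3–5 we fix $d\ge2$ and assume that $\Gamma$ has no leaves. A rational function on $\Gamma$ is *small* if its degree is at most $d$.

A **petal** is an open set $R\subsetneq\Gamma$ that contains a cycle point, has at most $d$ boundary points, and is such that every small function is constant on $\partial R$.

A **ladder** consists of a closed connected subgraph $L\subset\Gamma$, numbers $a_0<\dots<a_M$, and a rational function $t$ from $L$ onto $[a_0,a_M]$, subject to (L1)–(L3) below. The sets $t^{-1}(\tau)$ are its *levels*, and the sets $t^{-1}[a_{i-1},a_i]$ are its *layers*.

**(L1)** The levels $a_0$ and $a_M$ consist of leaves of $L$. The set $L^\circ=t^{-1}(a_0,a_M)$ is open in $\Gamma$ and contains no zero or pole of $t$.

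For $a_0<\tau<a_M$, let $P_\tau$ be the part of $\operatorname{div}\max(t,\tau)$ on $L^\circ$. It is effective and supported on the level $\tau$. Its degree $k$ is independent of $\tau$.

**(L2)** We have $2\le k\le d$, and each $t^{-1}(a_{i-1},a_i)$ contains a circle.

**(L3)** For each small $f$ and each $i$, there is a nonempty open subinterval of $(a_{i-1},a_i)$ over which $f=\alpha t+\beta$, with $\alpha\in\mathbb Z$ and $\beta\in\mathbb R$.

Merging consecutive layers preserves these conditions.

**Proposition 4.** Given $d$ and $N$, every graph without leaves, of gonality at most $d$ and sufficiently large genus, has $N$ pairwise disjoint petals or a ladder with $N$ layers.

*Proof.* Assume that $N>d$ and that there are no $N$ disjoint petals. Below, "many" means a number bounded below by a function of $(d,N,g)$ that tends to infinity with $g$.

**Step 0: removing at most $d$ points leaves at most $C=2^dN$ components.** Otherwise $N$ components have the same boundary $B$. A small function taking two values on $B$ would take every intermediate value in each of these components, contradicting (F2).

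Each of these components also contains a cycle point. If $|B|\ge2$, use paths through two of them. If $|B|=1$, use that $\Gamma$ has no leaves. So they are $N$ disjoint petals, a contradiction.

Let $V$ be the set of branch points, and call the closures of the components of $\Gamma\setminus V$ edges. Step 0 gives $g\le C|V|^2$, so there are many branch points.

**Step 1: a nested sequence.** This step is in the spirit of the construction of tree decompositions in [BDGS]. Write $|U|$ for the number of branch points in $U$. Let $D_0\geq 0$ have positive rank and degree at most $d$. Choose a component $U_0$ of $\Gamma\setminus\operatorname{supp}D_0$ with $|U_0|\ge(|V|-d)/C$.

Suppose we have $D_{j-1}\in|D_0|$ and a component $U=U_{j-1}$ of $\Gamma\setminus\operatorname{supp}D_{j-1}$ with $|U|>d$. Choose $v\in V\cap U$ and $f$ with $D_{j-1}+\operatorname{div}f\ge v$. Then $f$ has no pole in $U$. Let $U^*$ be the union of the branch points and closed edges contained in $U$. It is compact and connected. Put $c=\max_{U^*}f$.

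There is a point $v_j\in V\cap U$ with $f(v_j)=c$ at which $f$ has a positive outgoing slope. If $f$ is constant on $U^*$, take $v_j=v$. Otherwise some maximum point in $U^*$ has a negative outgoing slope, hence also a positive one. The positive direction leaves $U^*$, so this point is a branch point.

Put $\psi_j=\max(f-c,0)$ and $D_j=D_{j-1}+\operatorname{div}\psi_j\geq0$. A point where $\psi_j$ vanishes but is not locally zero lies in $\operatorname{supp}D_j$. In particular $v_j$ does.

It follows that $\psi_j$ vanishes on every component of $\Gamma\setminus\operatorname{supp}D_j$ that meets $V\cap U$. Such a component contains no chip of $D_{j-1}$, so it lies in $U$. By Step 0 one of them, $U_j$, satisfies $|U_j|\ge(|U_{j-1}|-d)/C$. The construction therefore runs for many steps.

**Step 2: some small function takes many values on $V$.** The function $h_j=\psi_1+\dots+\psi_j$ has divisor $D_j-D_0$, so it is small. It takes the value $0$ on $\overline{U_j}$ and at $v_j$, and has positive order at $v_j$. Let $\pi_j$ be a flow path of $h_j$ from $\operatorname{supp}D_0$ to $v_j$. Then
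$$\pi_j\cap\overline{U_j}\subset\{v_j\}.$$
For $i<j$ we have $v_j\in U_i$, so $\pi_j$ meets $\partial U_i$. This boundary has at most $d$ points.

Let $I_1$ be the set of all indices $j\geq1$. Given $I_a$ with least element $i_a$, choose $z_a\in\partial U_{i_a}$ lying on $\pi_j$ for at least a fraction $1/d$ of the $j\in I_a\setminus\{i_a\}$. Let $I_{a+1}$ be the set of these $j$. This gives many points $z_a$ on a single path $\pi_j$.

Divide $\Gamma$ into cells: the points of $V\cup\operatorname{supp}D_0$ and the remaining open segments. Every $\pi_j$ is a union of cells. Suppose $z_a$ and $z_b$ lie in the same cell, with $a<b$. Since $z_a\in\pi_{i_b}$, we get $z_b\in\pi_{i_b}\cap\overline{U_{i_b}}$. So $z_b=v_{i_b}$, and then $z_a=v_{i_b}\in U_{i_a}$, which is absurd.

Hence $\pi_j$ contains many cells, and so many branch points. The function $h=h_j$ takes distinct values at them.

**Step 3: connected layers.** Call the elements of $h(V)$ critical. The function $h$ has at most $2d$ zeros and poles. So we can choose many noncritical numbers $a_0<\dots<a_M$ such that each $[a_{i-1},a_i]$ contains a critical value and $h^{-1}[a_0,a_M]$ contains no zero or pole. A noncritical level in this range is a finite set of points of valence 2, at which $h$ has nonzero slope.

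Let $J\subset[a_0,a_M]$ be a closed interval with noncritical endpoints. On a component of $h^{-1}(J)$, the sum of the absolute slopes along a noncritical level is positive and independent of the level. So every component maps onto $J$, and by (F2) there are at most $d$ components. Their number can only grow when $J$ shrinks.

Apply (S) to this number. After passing to a block and merging intervals, every component of $h^{-1}[a_0,a_M]$ has connected layers. One component $L$ has branch points in at least a fraction $1/d$ of its layers. Merging again, we may assume that every layer of $L$ contains a branch point.

Next apply (S) to the greatest common divisor of the slopes of $h$ on the part of $L$ over a block, and divide $h$ by the resulting common value. We obtain $(L,t)$ satisfying (L1), with $k\le d$ and many layers. Each layer is connected and contains a branch point, and the slopes of $t$ on it have greatest common divisor 1.

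Suppose $k=1$. Then $P_\tau$ is a single point $z$, with exactly one increasing and one decreasing direction. The function $t$ is locally constant on $R=t^{-1}(\tau)\setminus\{z\}$. If the level contains a branch point, then $R$ is a nonempty open set with boundary $\{z\}$. It contains a cycle point because $\Gamma$ has no leaves. This gives many disjoint petals, a contradiction. So $k\ge2$.

Every layer now has a noncritical level $\tau$ with at least two points, since otherwise all its slopes would be divisible by $k$. For the $i$-th layer, $1<i<M$, the sets $t^{-1}[a_{i-2},\tau]$ and $t^{-1}[\tau,a_{i+1}]$ are connected, because each of their components meets the adjacent connected layer. They intersect exactly in the level $\tau$. So any three consecutive layers contain a circle, which necessarily avoids their two end levels.

**Step 4: rigidity.** Put $H=4d^4+1$. Let $f$ be small, with no zero or pole on a union $Q$ of $2H+1$ consecutive layers. We claim that $f=\alpha t+\beta$ on the middle layer, with $\alpha\in\mathbb Z$.

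Define the flux of a function through a level $a_i$ as the sum of its slopes there in the direction of increasing $t$. The flux $\Phi$ of $f$ is the same for all these levels in $Q$, and $|\Phi|\le kd$. Thus $u=kf-\Phi t$ has flux zero, and its slopes are at most $2d^3$ in absolute value. As a function on $Q$, it has zeros and poles only at the at most $2k$ end points. So its degree on $Q$ is less than $H$.

Suppose $u$ is nonconstant on the middle layer, and take a generic value $c$ attained there. By (F2), on each side of the middle layer some layer misses $\{u=c\}$. As layers are connected, $u-c$ has constant sign on each of these two layers.

Restrict $\max(u,c)$ to the union of the layers between them. Near each end it equals either $u$ or $c$, so its orders at that end sum to zero. Its orders in the interior are nonnegative, and they are positive where $u=c$. This is impossible, since a principal divisor has degree zero.

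So $f=(\Phi/k)t+\beta$ on the middle layer. The slopes of $t$ there are coprime, so $\Phi/k\in\mathbb Z$. This proves the claim.

The zeros and poles of a small function meet at most $4d$ layers. Merging the layers in groups of $(4d+1)(2H+1)$ therefore gives (L2) and (L3). ∎

In the next two sections, $d=m+s$ with $m,s\ge1$, and we assume:

**(∗)** For every effective $E$ of degree $m$ there is an effective $F$ of degree $s$ such that $E+F$ has positive rank.

## 4. Graphs with many petals

Let $R$ be a petal. Call an effective divisor $Z$ supported in $R$ *trapped* if there is no rational function $\psi$, vanishing outside $R$, such that $Z+\operatorname{div}\psi$ is effective and has a chip on $\partial R$.

A single cycle point is trapped, by (F3). By induction on the degree, every effective divisor in $R$ is equivalent to $B+Z$, with $B\ge0$ supported on $\partial R$ and $Z$ trapped (possibly zero).

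**Lemma 5.** Let $Z$ be trapped in $R$. Let $A\ge0$ be supported outside $R$, with $\deg(A+Z)\le d$. If $A+Z$ reaches a point $v\notin R$, then so does $A$.

*Proof.* Let $A+Z+\operatorname{div}f\ge v$. Since $f$ is small, we may assume $f=0$ on $\partial R$. Let $\psi=\max(f,0)$ on $R$ and $\psi=0$ elsewhere. Then $Z+\operatorname{div}\psi\ge0$ by (F1).

As $Z$ is trapped, $f$ has no positive slope from $\partial R$ into $R$. So replacing $f$ by $0$ on $R$ does not lower its order at any point outside $R$. The resulting function shows that $A\succeq v$. ∎

**Proposition 6.** If (∗) holds and $\Gamma$ has sufficiently many disjoint petals in terms of $d$, then $\operatorname{gon}\Gamma\le2s$.

*Proof.* Let $R_1,\dots,R_N$ be the petals, and fix cycle points $x_i\in R_i$. For each $m$-element set $S\subset\{1,\dots,N\}$, apply (∗) to $\sum_{i\in S}x_i$. Replace the part of the resulting divisor in each $R_i$, $i\in S$, by $B_i+Z_i$ as above. Put
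$$A(S)=\{i\in S:Z_i=0\},\qquad a=|A(S)|,\qquad B_S=\sum_{i\in A(S)}B_i .$$
Since $x_i$ alone is trapped, $\deg B_S\ge2a$.

Let $D_S$ be obtained by deleting all the $Z_i$. Then $D_S\ge B_S$ and $\deg D_S\le d-(m-a)=s+a$. By Lemma 5, $D_S$ reaches every point outside $\bigcup_{i\in S\setminus A(S)}R_i$.

We claim that for large $N$ there are $S$ and $S'$, possibly equal, with
$$A(S)=A(S')=S\cap S',\qquad B_S=B_{S'} .$$
Sort the sets $S$ into classes according to $(A(S),B_S)$. For given $a$ there are $O(N^a)$ classes, where the constants depend only on $d$. Suppose the claim fails, and fix $S$ in a class. Then $a<m$, and every member of the class contains $A(S)$ and meets $S\setminus A(S)$. So the class has $O(N^{m-a-1})$ members. This gives $\binom Nm=O(N^{m-1})$, which is false for large $N$.

The divisor $D_S+D_{S'}-B_S$ contains both $D_S$ and $D_{S'}$, so it reaches every point. Its degree is at most $2(s+a)-2a=2s$. ∎

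## 5. Graphs with a long ladder

Fix a ladder. The *moment* of a divisor $Z$ on $L^\circ$ is $\mu(Z)=\sum_z Z(z)t(z)$.

Call $Z$ *balanced* if it is the part on $L^\circ$ of $\operatorname{div}f$, for a rational function $f$ on $L$ that equals $\alpha t+\beta$ near level $a_0$ and $\alpha't+\beta'$ near level $a_M$, with $\alpha,\alpha'\in\mathbb Z$. On $L$ we have $\sum_z\operatorname{ord}_zf=0$ and $\sum_z t(z)\operatorname{ord}_zf=\sum_z f(z)\operatorname{ord}_zt$. These identities give
$$\deg Z=k(\alpha'-\alpha),\qquad \mu(Z)=k(\beta-\beta').\tag{1}$$
If both numbers vanish, then $f-\alpha t-\beta$ extends by zero to $\Gamma$. This yields the first of the following two facts.

**(B1)** The balanced divisors form a group containing every $P_\tau$, and their degrees are multiples of $k$. Two balanced divisors with the same degree and moment are equivalent on $\Gamma$. In particular, an effective balanced divisor of degree $nk>0$ is equivalent to $nP_\tau$, where $\tau$ is the mean of $t$ over its chips.

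**(B2)** Given a small $f$, choose in each layer a generic level in the interval provided by (L3). Call these levels *cuts* for $f$. The part of $\operatorname{div}f$ between any two cuts is balanced, as one sees by continuing $f$ beyond them as an affine function of $t$.

**Lemma 7.** Let $x$ be a point of valence 2 on a circle in $L^\circ$. If $G\ge0$ and $G-x$ is balanced, then $G\succeq x$.

*Proof.* Write $\deg(G-x)=nk$. Since $k\ge2$, we have $n\ge0$. Choose $f$ as in the definition, equal to $0$ near level $a_0$. If $n=0$, its only possible pole on $L$ is a simple pole at $x$. Then (F3) gives $G=x$.

If $n>0$, write $f=n(t-\tau)$ near level $a_M$. Suppose $\tau\ge a_M$. Shorten $L$ slightly at that end, so that $f<0$ on the new end level. For small $\delta>0$, the function $\max(f,-\delta)$ is nonconstant, and it is constant near each end. By (F1) it has degree 1 with pole $x$, contradicting (F3).

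So $\tau<a_M$. The same argument for $f-n(t-\tau)$ at the other end gives $\tau>a_0$. By (1) and (B1), $G-x\sim nP_\tau\geq0$. ∎

**Proposition 8.** If (∗) holds and $\Gamma$ has a ladder with sufficiently many layers in terms of $d$, then $\operatorname{gon}\Gamma\le2s$.

*Proof.* **Step 1: the choice of $E$.** Put $\ell=a_M-a_0$. There is a block $J$, still with many layers, whose length $\varepsilon$ as an interval of values of $t$ is less than $\ell/(4d^2)$. We take it to exclude the two end layers of $L$.

For $v\in L^\circ$, let $\lambda(v)$ be the least degree of an effective balanced divisor containing $v$. If there is none of degree at most $d$, put $\lambda(v)=d+1$. By (S), after shrinking $J$ and merging layers within it, $\lambda(v)$ has the same maximum $\lambda$ on every layer of $J$.

Choose points $x_1,\dots,x_m$ of valence 2 on circles given by (L2), with at least $30d$ layers of $J$ before the first, between consecutive ones, and after the last. By (∗), there is $F\geq0$ of degree $s$ such that $D=x_1+\dots+x_m+F$ has positive rank.

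Call a layer *empty* if it contains no chip of $D$. The divisor $F$ meets at most $2d$ layers. So there is a block $W$ of layers that contains all the $x_i$, begins and ends with six empty layers, and excludes the end layers of $J$. Write $D=Y+G$, where $G$ is the part in $W$, and put $b=\deg Y$.

Split $G=\sum G_j$ into *clusters*, one for each maximal run of nonempty layers in $W$. A cluster contains at most one $x_i$. If it contains $y_j$ chips of $F$, then
$$\deg G_j\le y_j+1,\qquad s=b+\sum y_j .$$
Put $e_j=\deg G_j$ if $G_j$ is balanced. Otherwise let $e_j$ be the largest multiple of $k$ strictly less than $\deg G_j$. Put $e=\sum e_j$.

**Step 2: three observations.** For $D'\in|D|$, choose cuts for a function with divisor $D'-D$. Write $D'=Y'+G'$, where $G'$ is the part between the cuts in the end layers of $W$. Let $G_j'$ be the part of $D'$ between the cuts in the two empty layers next to the cluster $G_j$.

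By (B2), $G'-G$ and all $G'_j-G_j$ are balanced. So $\deg G_j-\deg G'_j$ is a multiple of $k$. It is at most $\deg G_j$, with equality only if $G_j$ is balanced. Hence it is at most $e_j$, and
$$\deg G'\ge\deg G-e.\tag{2}$$

Take $v^*$ in the third layer of $W$ with $\lambda(v^*)=\lambda$, and take $D'\ge v^*$. The part $Z^*$ of $D'$ between the cuts in the second and fourth layers is balanced and contains $v^*$. So $\lambda\le\deg Z^*\le d$, and $\lambda=\nu k$ for an integer $\nu\ge1$. The support of $Z^*$ is disjoint from the $G'_j$. For this $D'$ we therefore have
$$\deg G+b\ \ge\ \deg G'\ \ge\ \deg G-e+\nu k.\tag{3}$$

Finally, we claim:

**(4)** Every $v\in W$ is reached by $\nu P_\sigma$, for some level $\sigma$ in the layer of $v$ or an adjacent layer.

Indeed, $v$ lies in an effective balanced divisor $Z\sim nP_\tau$ with $n\le\nu$. Take cuts for this equivalence in the two adjacent layers. The part of $nP_\tau$ between them is $nP_\tau$ or $0$. So the part of $Z$ between them is balanced, and (B1) gives (4).

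**Step 3: $\operatorname{gon}\Gamma\le b+e+k$.** Fix $p\in J$, let $\omega$ be the midpoint of $[a_0,a_M]$, and put
$$D^*=Y+(e/k)P_p+P_\omega .$$
Let $D'\in|D|$. By (2), $\deg G'-\deg G+e=n'k$ for an integer $n'\ge0$. For any $\sigma\in J$, the divisor
$$Z=G'-G+(e/k)P_p-n'P_\sigma$$
is balanced of degree 0. It is supported over $J$, and its positive part has degree at most $2d$. So $|\mu(Z)|\le2d\varepsilon<\ell/2$.

Thus $\omega'=\omega+\mu(Z)/k$ lies in $(a_0,a_M)$, and $Z+P_\omega\sim P_{\omega'}$ by (B1). Since $Y\sim Y'+G'-G$, we get
$$D^*\sim Y'+n'P_\sigma+P_{\omega'} .$$
Taking $D'\ge v$ shows that $D^*$ reaches every $v\notin W$. Taking $D'\ge v^*$ gives $n'\ge\nu$ by (3), so $D^*\succeq\nu P_\sigma$ for all $\sigma\in J$. By (4), $D^*$ also reaches every point of $W$. This proves Step 3.

**Step 4: the remaining case.** We are done unless $b+e+k>2s$, that is,
$$b+\sum_j(2y_j-e_j)\le k-1.\tag{5}$$
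Assume (5). A balanced cluster has $e_j\le y_j+1$, so $2y_j-e_j\ge e_j-2\ge k-2$. An unbalanced cluster has $e_j\le y_j$, so $2y_j-e_j\ge e_j$. All terms in (5) are therefore nonnegative. It follows that $b<k$, and that $e_j=0$ for every unbalanced cluster.

Write $e=nk$. By (3), $e\ge\nu k-b$, so $n\ge\nu\geq1$. Hence there is a balanced cluster, and it contributes at least $k-2$ to (5). This forces $y_j=0$ for every unbalanced cluster. So each unbalanced cluster is a single point $x_i$.

Let $D^0$ be $D$ with these single points deleted. By (B1),
$$D^0\sim Y+nP_\tau,\qquad \deg D^0=b+e\le b+2\sum y_j\le 2s,$$
where the level $\tau$ lies between the first six and the last six layers of $W$. We show that $D^0$ has positive rank.

By Lemma 7, for every $D'\in|D|$,
$$D^0\succeq D'-\sum_{G_j\text{ unbalanced}}G'_j .$$
So $D^0$ reaches every point that is not in the layer of some $x_i$ or an adjacent layer.

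Also $D^0\succeq Z^*$. Hence $D^0\succeq\nu P_{\sigma_-}$ for a level $\sigma_-$ in the second, third or fourth layer of $W$. Symmetrically, $D^0\succeq\nu P_{\sigma_+}$ for a level $\sigma_+$ in the second, third or fourth layer from the other end. By (4), it suffices to prove
$$Y+nP_\tau\succeq\nu P_\sigma\qquad(\sigma_-<\sigma<\sigma_+).\tag{6}$$

**Step 5: proof of (6).** The case $\sigma=\tau$ follows from $n\ge\nu$. By symmetry, assume $\tau<\sigma<\sigma_+$. Choose $f$ with $Y+nP_\tau+\operatorname{div}f\ge\nu P_{\sigma_+}$. Take cuts $c<c'$ for $f$ in the end layers of $W$, and put $Q=t^{-1}[c,c']$.

On $Q$ we have $\operatorname{div}f=-nP_\tau+\nu P_{\sigma_+}+Z'$, where $Z'$ is effective and balanced. It has the same degree and moment as $n'P_{\tau'}$, for some $n'\ge0$ and $\tau'\in(c,c')$. Write $f=\alpha t+\beta$ near level $c$, and set
$$\phi(u)=\alpha u+\beta-n(u-\tau)_++\nu(u-\sigma_+)_++n'(u-\tau')_+ ,$$
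where $u_+=\max(u,0)$. By (1), $\phi\circ t$ agrees with $f$ near both cuts. Replace $f$ by $\phi\circ t$ on $Q$. Then $Y+nP_\tau+\operatorname{div}f$ is still effective. So $f$ is small, and $|\phi'|\le d$.

We claim that $\phi'(c')\le0$. Each flow path of $f$ meets each of the levels $c$ and $c'$ at most once, since $f$ is constant on each. If $\phi'(c')>0$, then at least $k$ flow paths enter $Q$ through level $c'$. At most $b<k$ flow paths start outside $Q$. So one of these paths starts in $Q$, leaves through level $c$, and returns through level $c'$.

By (L1), on the way it crosses every level in $[a_0,c]$ and in $[c',a_M]$. The slopes of $t$ are at most $d$ in absolute value, and $f$ falls along the path at rate at least 1. Hence
$$\phi(c)-\phi(c')\ge(\ell-\varepsilon)/d>d\varepsilon .$$
This contradicts $|\phi'|\le d$, and proves the claim.

The formula for $\phi$ now gives $\phi'\le-\nu$ on $(\tau,\sigma_+)$. By (F1), the divisor $Y+nP_\tau+\operatorname{div}\max(f,\phi(\sigma))$ is effective, and its part on level $\sigma$ is at least $\nu P_\sigma$. This proves (6). ∎

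**Proof of Theorem 2.** Contracting pendant trees preserves ranks of divisors, so we may assume that $\Gamma$ has no leaves. We may also assume $g>d$. Then $j\ge0$, by Clifford's theorem and the Jensen–Len bound.

Put $m=r+w^r_d$ and $s=j+1$. Any effective divisor of degree $m$ can be completed to one of rank at least $r$ by adding $d-m=r+j$ chips. Removing $r-1$ of the added chips leaves a divisor of positive rank. So (∗) holds with $d'=m+s=d-r+1$ in place of $d$. In particular $\operatorname{gon}\Gamma\le d'$.

If the genus is large in terms of $d'$, Propositions 4, 6 and 8 give $\operatorname{gon}\Gamma\le2s=2j+2$. Since $2\le d'\le d$, the threshold can be taken to depend only on $d$. ∎

## 6. The examples

Call a trivalent metric graph *independent* if its $3g-3$ edge lengths, together with 1, are linearly independent over $\mathbb Q$. The next lemma is a standard valuation argument; see [ACP] for the underlying description of the moduli space.

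**Lemma 9.** Every lift $X$ of an independent graph is Brill–Noether general.

*Proof.* Let $K$ be the ground field and $k_0$ its prime field. The stable model of $X$ gives a map $\operatorname{Spec}\mathcal O_K\to\overline{\mathcal M}_g$. By [DM], the image of the closed point has an étale neighbourhood $U$, smooth of relative dimension $3g-3$ over $\mathbb Z$, over which the nodes have local equations $xy=z_e$ with $z_e\in\mathcal O(U)$. Since $\mathcal O_K$ is strictly henselian, the map lifts to $U$. The valuation of $z_e(X)\in K$ is the length of the edge $e$.

In a nonzero polynomial in the $z_e(X)$ over $k_0$, the terms have pairwise distinct valuations. So these $3g-3$ elements are algebraically independent over $k_0$. Thus $X$ maps to the generic point of the irreducible stack $\mathcal M_{g,k_0}$.

The Brill–Noether general locus is open, and it is nonempty in every characteristic [CDPR]. So it contains $X$. ∎

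We also use two standard facts. Inserting or contracting bridges does not change ranks. If a loop is joined to a point $q$ by a path of bridges, then for each $z$ on the loop there is $z'$ with $z+z'\sim2q$.

**Proof of Theorem 1.** Coppens' graph of genus $g\geq5$ consists of a theta graph $\Theta$ (two vertices joined by three edges) with loops attached at $g-2$ distinct points $q_i$ of valence 2. It has Clifford index 2 [C1, §3]. Thus $w^r_d=-1$ whenever $d\le\min(2r+1,\,g-2+r)$.

Insert a bridge between each $q_i$ and its loop, making the graph trivalent. The function $w^r_d$ is upper semicontinuous in the edge lengths [LPP, Theorem 1.6], and by Riemann–Roch only finitely many pairs $(r,d)$ matter. So these vanishing statements persist under small changes of the lengths. Let $\Gamma$ be any sufficiently close independent graph. Lemma 9 gives (c).

*Proof of (a).* It remains to treat $2r+2\le d\le g-2+r$. The lower bound extends the argument of [C1]. Let $x\mapsto\bar x$ be the retraction onto $\Theta$, so that $2\bar x\succeq x$. Every divisor $A$ of degree $2r+2$ on $\Theta$ has rank at least $r$ on $\Gamma$. Indeed, for $E\geq0$ of degree $r$, the divisor $A-2\bar E$ has degree $2=g(\Theta)$, so it is equivalent to an effective divisor.

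Given $E\geq0$ of degree $d-r-1$, write $E=E_1+E_2$ with $E_1,E_2\geq 0$ and $\deg E_1=r+1$. Then $2\bar E_1+E_2$ has degree $d$ and rank at least $r$, and $2\bar E_1+E_2\succeq E$. So $w^r_d\ge d-2r-1$.

Suppose $w^r_d\ge d-2r$. Let $E$ consist of cycle points on $d-r\le g-2$ distinct loops. As in the proof of Theorem 2, $E+y$ has positive rank for some point $y$. Now $E+y\sim A+Z$, where $Z$ consists of cycle points on distinct loops, and $A\geq0$ is a divisor on $\Theta$ that either has degree at most 1 or equals some $2q_i$.

Each loop with its bridge, minus $q_i$, is a petal. By Lemma 5, $A$ reaches every point of $\Theta$, so it has positive rank on $\Theta$. Hence $A=2q_i$, and $q_i$ is the midpoint of an edge of $\Theta$ [C1, Lemma 1]. This contradicts independence.

*Proof of (b).* Suppose $\varphi$ is such a morphism. Compose it with the retraction of the target onto its circle $\mathbb R/\ell\mathbb Z$. The composite $\theta$ is nonconstant and has integer slopes summing to zero at each point. So it is constant on the bridges and added trees, and linear on the edges of $\Theta$ and on the loops. Its periods lie in $\ell\mathbb Z$.

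If $\theta$ were nonconstant on $\Theta$, it would have nonzero slope on at least two of the three edges. This would give two $\mathbb Q$-independent periods. The same would happen if $\theta$ were nonconstant on two loops. So $\theta$ is constant outside one loop, say the $i$-th, and $\varphi$ maps the rest of $\Gamma$ into a tree.

The fibres of $\varphi$ over this tree are linearly equivalent. Retracting one to $\Gamma$ gives a divisor $A$ of degree 2 that reaches every point outside the $i$-th loop. Then $A+q_i\succeq2q_i$ reaches that loop as well. So $\operatorname{gon}\Gamma\le3$, contradicting (a). ∎

**Proof of Theorem 3.** Take a chain of $2\gamma-2$ cycles joined by bridges, and a point $q$ inside the middle bridge. Attach at $q$ a tree with $g-2\gamma+2$ further leaves, and attach a *new loop* at each of these leaves. Do this so that the resulting graph $\Gamma$ is trivalent, and choose independent edge lengths. By Lemma 9, all lifts are Brill–Noether general.

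Each half of the chain has genus $\gamma-1$, so $\gamma q$ reaches all its points by Riemann–Roch. Since $\gamma\ge2$, it also reaches the tree and the new loops. So $\gamma q$ has positive rank.

Conversely, a divisor of positive rank on $\Gamma$ retracts to one on the chain. A chain of $2\gamma-2$ cycles with generic lengths has no divisor of positive rank and degree less than $\gamma$ [CDPR, Theorem 1.1]. Hence $\operatorname{gon}\Gamma=\gamma$.

Let $d\ge3\gamma-2$, and let $E\geq0$ have degree $d-\lceil\gamma/2\rceil\ge2\gamma-2+\lfloor\gamma/2\rfloor$. Apply Riemann–Roch to the part of $E$ on the union of the chain and the tree, which has genus $2\gamma-2$. It gives
$$E\succeq z_1+\dots+z_{\lfloor\gamma/2\rfloor},$$
where each $z_i$ either equals $q$ or lies on a new loop.

Choose $z_i'$ with $z_i+z_i'\sim2q$. Let $F=\sum z_i'$, with one further chip at $q$ if $\gamma$ is odd. Then $E+F$ has degree $d$ and $E+F\succeq\gamma q$, so it has positive rank. Therefore $w^1_d\ge d-1-\lceil\gamma/2\rceil$. ∎

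**Proof of the Corollary.** Theorem 2 gives $\gamma\le2(d-1-w^1_d)$, which is the upper bound. The graph of Theorem 3 attains it. Its lifts have no $g^1_d$ once $g>2d-2$. ∎

## References

[ABBR] O. Amini, M. Baker, E. Brugallé, J. Rabinoff, *Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta*, Res. Math. Sci. 2 (2015).

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[ACP] D. Abramovich, L. Caporaso, S. Payne, *The tropicalization of the moduli space of curves*, Ann. Sci. Éc. Norm. Supér. 48 (2015).

[BDGS] H. Bodlaender, J. van Dobben de Bruyn, D. Gijswijt, H. Smit, *Constructing tree decompositions of graphs with bounded gonality*, J. Comb. Optim. 44 (2022).

[C1] M. Coppens, *A metric graph satisfying $w^1_4=1$ that cannot be lifted to a curve satisfying $\dim(W^1_4)=1$*, Open Math. 14 (2016), 1–12. Numbering as in arXiv:1501.03740.

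[C2] M. Coppens, *A study of H. Martens' Theorem on chains of cycles*, preprint.

[C3] M. Coppens, *A study of general Martens-special chains of cycles*, arXiv:2410.07180.

[CDPR] F. Cools, J. Draisma, S. Payne, E. Robeva, *A tropical proof of the Brill–Noether Theorem*, Adv. Math. 230 (2012).

[CZ] G. Capobianco, A. Zheng, *A tropical version of Martens' theorem for metric graphs*, arXiv:2512.13208.

[DM] P. Deligne, D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969).

[GSW] D. Gijswijt, H. Smit, M. van der Wegen, *Computing graph gonality is hard*, arXiv:1504.06713.

[J] D. Jensen, *The locus of Brill–Noether general graphs is not dense*, Portugal. Math. 73 (2016), 177–182.

[L] Y. Len, *Hyperelliptic graphs and metrized complexes*, with an appendix joint with D. Jensen, arXiv:1601.01968.

[LPP] C. M. Lim, S. Payne, N. Potashnik, *A note on Brill–Noether theory and rank-determining sets for metric graphs*, arXiv:1106.5519.
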